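\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\RRe}{\mathrm{Re}}

\begin{document}
\title{The number of components of the complement of a generalized amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Eliyashev's order map of a generalized amoeba in $\R^{n+1}$ to a map with values in a lattice, and we prove that every function on the set of components of the complement is a polynomial of degree at most $n+1$ in this map. Consequently there are at most $\sum_{i\le n+1}\binom bi$ components, where $b$ is the middle Betti number of the underlying manifold. The bound is attained by disconnected manifolds and is asymptotically sharp for connected ones. For curves of genus $g$ with $s\ge3$ punctures the maximal number of components is exactly $s+\binom{g+s-2}{2}$. This answers questions of Krichever and Eliyashev.
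\end{abstract}
\maketitle

\section*{Introduction.}

The \emph{amoeba} of a Laurent polynomial $F$ in $m$ variables is the image of the hypersurface $\{F=0\}\subset(\CC^*)^m$ under the map $z\mapsto(\log|z_1|,\dots,\log|z_m|)$. The components of its complement are convex \cite{GKZ}. Forsberg, Passare and Tsikh \cite{FPT} constructed the \emph{order map}, an injection of the set of components into the set of integer points of the Newton polytope of $F$. In particular, they bounded the number of components.

Krichever \cite{Kr} defined amoebas of curves that are not given by an equation, and Eliyashev \cite{El} extended the definition to all dimensions. Let $X$ be a compact complex manifold of dimension $n$, let $V\subset X$ be a simple normal crossing divisor, and put $U=X\setminus V$ and $m=n+1$. Let $\omega_1,\dots,\omega_m$ be closed holomorphic $1$-forms on $U$ with logarithmic poles along $V$ and purely imaginary periods. The \emph{generalized amoeba} $\A$ is the image of the map
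$$\Log_\omega:U\to\R^m,\qquad \Log_\omega(u)=\Bigl(\RRe\int^u\omega_1,\dots,\RRe\int^u\omega_m\Bigr).$$
Denote by $\Upsilon$ the set of components of $\R^m\setminus\A$. Under a nondegeneracy condition, the main results of \cite{El} say that these components are convex, that the gradient of a Ronkin function defines an injective order map $\nu_\omega:\Upsilon\to\R^m$, and that this map determines their recession cones.

The map $\nu_\omega$ is not integer valued, so its injectivity gives no bound for $|\Upsilon|$. Krichever \cite[Section 2]{Kr} asked for such a bound for curves of genus $g$ with $s$ punctures. Eliyashev \cite[Section 2.4]{El} asked for a bound in terms of the topology of $U$ in every dimension. He suggested that the classical estimate might survive in the form $|\Upsilon|\le\dim F^nH^n(U,\CC)+1$, where $F$ is the Hodge filtration. We solve both problems, and we show that the suggested estimate fails in every dimension.

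In the first section we lift $\nu_\omega$ to a map $\rho$ from $\Upsilon$ to a lattice in $H_n(U,\Q)$. Injectivity of $\rho$ is then strengthened to an interpolation property: every function $\Upsilon\to\Z$ is an integer polynomial of degree at most $m$ in the coordinates of $\rho$ (Theorem \ref{th.main}). Reduction modulo $2$ gives
$$|\Upsilon|\le\sum_{i=0}^{n+1}\binom{b_n(U)}{i}.$$
The manifold $X$ is not assumed to be K\"ahler.

In the second section we treat connected curves and prove the stronger estimate
$$|\Upsilon|\le s+\binom{g+s-2}{2}$$
(Theorem \ref{th.curve}). For this we construct a spine of the amoeba on a covering of the punctured plane. This spine is a tropical curve of genus at most $g$ with at most $s$ ends.

The last section is devoted to sharpness. The estimate for curves is attained for all $g\ge0$ and $s\ge3$. The general estimate is attained for every $n$ and every positive value of $b_n(U)$ if $X$ may be disconnected. For connected $X$ with $b_n(U)\le b$, the maximum of $|\Upsilon|$ is asymptotic to $b^{n+1}/(n+1)!$ as $b\to\infty$.

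Let us mention the closest earlier work. The interpolation property is modelled on the theorem of Varchenko and Gelfand \cite{VG} that every function on the chambers of a hyperplane arrangement in $\R^m$ is a polynomial of degree at most $m$ in the Heaviside functions of the hyperplanes. Their theorem is the case in which $U$ is a disjoint union of tori. Hept and Theobald \cite{HT} constructed plane projections of tropical lines with quadratically many self-intersections and proved an upper bound for caterpillar lines. Rusek \cite{Ru} obtained quadratic bounds for the complements of planar $p$-adic discriminant amoebas. These results concern piecewise linear objects, and we know of no earlier bound for generalized amoebas. Our spine adapts the construction of Passare and Rullg\aa rd \cite{PR}, and our extremal curves rely on Lang's approximation theorem \cite{La}.

\section{The homological order map and the number of components.}

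\subsection{Definition of the homological order map}
We write $f=\Log_\omega$ and
$$\Omega_j=\omega_1\wedge\dots\wedge\omega_{j-1}\wedge\omega_{j+1}\wedge\dots\wedge\omega_m.$$
We allow $X$ to have finitely many connected components, with arbitrary constants of integration on each of them. As in \cite[Section 2]{El}, we work throughout under two conditions.
\begin{itemize}
\item The amoeba is \emph{nondegenerate}: on each component of $X$ some $\Omega_j$ is not identically zero.
\item The map $f$ is proper.
\end{itemize}
Properness is stated in \cite[Proposition 1.1]{El} and is used throughout that paper. It amounts to the absence of nontrivial nonnegative linear relations between the residue vectors of the components of $V$ through any one point, and we take it as a part of the definition. For a curve it says only that every puncture is a pole of some $\omega_j$.

Under these conditions $\A$ is closed and every $C\in\Upsilon$ is an open convex set \cite[Section 2.3]{El}. The case of a disconnected $X$ follows by taking intersections.

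Let $\tau:[0,1]\to\R^m$ be a smooth path transversal to $f$, with endpoints outside $\A$. Then
$$\Gamma_\tau=\{(t,u)\in[0,1]\times U:\tau(t)=f(u)\}$$
is a closed oriented manifold of dimension $n$, mapped to $U$. A transversal homotopy of paths with endpoints outside $\A$ gives a cobordism. Hence the homology class of $\Gamma_\tau$ depends only on the components containing the endpoints.

\begin{definition}
Fix $C_0\in\Upsilon$. The \emph{homological order map} $\rho:\Upsilon\to H_n(U,\Q)$ is given by $\rho(C)=[\Gamma_\tau]$, where $\tau$ goes from $C_0$ to $C$. We denote by $\Lambda$ the subgroup generated by the image of $\rho$.
\end{definition}

A path from $C'$ to $C$ gives the class $\rho(C)-\rho(C')$. The group $\Lambda$ consists of integral classes, so it is a lattice of rank at most $b_n(U)$.

\begin{remark}
We have $\Omega_j\wedge\overline\Omega_k=2^n\,\Omega_j\wedge f^*(dx_1\wedge\dots\widehat{dx_k}\dots\wedge dx_m)$. Therefore, integrating the Hessian of the Ronkin function of \cite{El} along a path, one gets
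$$\nu_\omega(C)_j-\nu_\omega(C_0)_j=\pm\RRe\frac1{(2\pi i)^n}\int_{\rho(C)}\Omega_j,$$
with a sign depending only on $j$ and $n$. Thus $\nu_\omega$ is an affine image of $\rho$. This explains the name, but it is not used below.
\end{remark}

\begin{theorem}\label{th.main}
Let $r\le b_n(U)$ be the rank of $\Lambda$, and let $\rho_1,\dots,\rho_r:\Upsilon\to\Z$ be the coordinates of $\rho$ in a basis of $\Lambda$.
\begin{enumerate}
\item The set $\Upsilon$ is finite, and every function $\Upsilon\to\Z$ is a polynomial in $\rho_1,\dots,\rho_r$ of degree at most $m$ with integer coefficients.
\item An affine subspace of dimension $k$ meets at most $\sum_{i=0}^k\binom ri$ components. In particular,
$$|\Upsilon|\le\sum_{i=0}^{m}\binom ri\le\sum_{i=0}^{n+1}\binom{b_n(U)}i.$$
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Interpolation on families of convex sets}
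Let $\cS$ be a finite family of pairwise disjoint nonempty open convex subsets of $\R^k$.

\begin{definition}
Let $C\in\cS$ and let $H\supset C$ be a closed half-space. A \emph{Heaviside function} for the pair $(C,H)$ is a function $\phi:\cS\to\Z$ such that $\phi(C)=1$, and $\phi(C')=0$ whenever $C'\not\subset H$.
\end{definition}

No condition is imposed on the values at the other sets contained in $H$.

\begin{lemma}\label{lm.helly}
Let $\mathcal L$ be a set of functions $\cS\to\Z$. Suppose that the closure of each $C\in\cS$ is an intersection of half-spaces $H$ for which $(C,H)$ has a Heaviside function in $\mathcal L$. Then the group $\Z^{\cS}$ is generated by products of at most $k$ elements of $\mathcal L$, the empty product being $1$.
\end{lemma}

\begin{proof}
For a convex set $A$, let $A^\eps$ be the set of centres of open $\eps$-balls contained in $A$. It is closed and convex. Fix $\eps>0$ such that $C^\eps\ne\emptyset$ for all $C\in\cS$. Each $C^\eps$ is the intersection of the sets $H^\eps$, where $H$ runs over the half-spaces given for $C$.

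The function $x\mapsto\operatorname{dist}(x,C^\eps)^2$ is of class $C^1$, with gradient $2(x-p_C(x))$, where $p_C(x)$ is the nearest point of $C^\eps$. The sets $C^\eps$ are disjoint, so the difference of two such functions has no critical points and vanishes on a nowhere dense set. Hence there is a point $o$ whose distances to the sets $C^\eps$ are all different. Number the sets $C_1,C_2,\dots$ by increasing distance.

For $j>1$ take a closed ball $B$ centred at $o$ which meets $C_i^\eps$ for all $i<j$ and misses $C_j^\eps$. The ball and the sets $H^\eps$ belonging to $C_j$ have empty intersection. By compactness and Helly's theorem, the same holds for a subfamily with at most $k+1$ members. The subfamily includes $B$, since $C_j^\eps\neq\emptyset$. Thus
$$B\cap H_1^\eps\cap\dots\cap H_l^\eps=\emptyset,\qquad l\le k.$$
Each $C_i$ with $i<j$ therefore fails to lie in one of $H_1,\dots,H_l$. The product of the corresponding Heaviside functions equals $1$ at $C_j$ and $0$ at $C_1,\dots,C_{j-1}$. Together with the constant $1$, these products form a unitriangular basis of $\Z^{\cS}$.
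\end{proof}

\subsection{Extension of cohomology classes}
The manifold $U$ need not be Stein. We first find a hypersurface outside of which the index estimate of Andreotti and Frankel \cite{AF} applies.

\begin{lemma}\label{lm.big}
There are a holomorphic map $\Phi:U\to\CC^n$ and a holomorphic function $h$ on $U$ such that $D=\{h=0\}$ is nowhere dense and $\Phi$ is a local biholomorphism on $U\setminus D$.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. The function $\varphi=\sqrt{1+|f|^2}$ is plurisubharmonic on $U$, and it is strictly plurisubharmonic wherever some $\Omega_j$ is nonzero. It grows at most logarithmically along $V$. Hence there is an integer $k>0$ such that, for every local equation $z$ of $V$, the function $\varphi+k\log|z|$ is locally bounded above near $V$ and so extends plurisubharmonically across $V$. These functions define a singular metric on $\mathcal O(kV)$. Its curvature current $T$ is positive, and its absolutely continuous part satisfies $\int_XT_{ac}^n>0$.

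By Popovici's theorem \cite[Theorem 1.3]{Po}, a line bundle with such a metric on any compact complex manifold is big. So the sections of some multiple of $V$ define a generically finite map. Dividing them by the canonical section, we obtain $n$ meromorphic functions on $X$, holomorphic on $U$, with generically independent differentials. Let $\Phi$ be the map they define.

After a modification of $X$, the map $\Phi$ extends to a holomorphic map to $\mathbb P^n$. By the theorems of Remmert, Sard and Chow, its critical values lie in a proper algebraic subset. Take $h=q\circ\Phi$, where $q\ne0$ is a polynomial vanishing on the critical values.
\end{proof}

We fix $\Phi$, $h$ and $D$. Cohomology below is sheaf cohomology with integer coefficients. Put $B_\kappa=\{u\in U:|f(u)|^2\le\kappa\}$.

\begin{proposition}\label{pr.ext}
Let $K\subset\{|x|^2<\kappa\}$ be a nonempty compact convex set, where $\kappa$ is a regular value of $|f|^2$. Then every class in the image of
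$$H^n_c(f^{-1}(K)\setminus D)\to H^n(f^{-1}(K))$$
extends to $B_\kappa$.
\end{proposition}

\begin{proof}
The set $f^{-1}(K)\setminus D$ is open in the compact set $Z=f^{-1}(K)\cup(D\cap B_\kappa)$. So our class extends by zero to $Z$, and then it extends to an open neighbourhood $Z'$ of $Z$ in $B_\kappa$.

Let $\chi\ge0$ be a smooth convex function on $\R^m$ with zero set $K$. For $t\ge0$ the function
$$\psi_t=\log|h|+|\Phi|^2+t\,\chi\circ f$$
is strictly plurisubharmonic on $U\setminus D$ and equals $-\infty$ on $D$. Choose $c_0$ larger than all values of $\psi_0$ on $f^{-1}(K)$. As $t\to\infty$, the compact sets $B_\kappa\cap\{\psi_t\le c_0+1\}$ decrease to $Z$. Fix $t$ for which this set lies in $Z'$.

The set $B_\kappa\cap\{\psi_t\ge c_0\}$ is compact and disjoint from $D$. By a $C^2$-small perturbation near it, we replace $\psi_t$ by a function $\psi$ which is still strictly plurisubharmonic and is a Morse function there, in the sense of manifolds with boundary. For a regular value $c$ close to $c_0+\frac12$ we have
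$$Z\subset Z'':=B_\kappa\cap\{\psi\le c\}\subset Z'.$$

By Morse theory on manifolds with boundary \cite{GM}, the space $B_\kappa$ is obtained from $Z''$, up to homotopy, by attaching cells. There is one cell for each interior critical point of $\psi$ above the level $c$, and one for each such critical point of $\psi|_{\partial B_\kappa}$ at which $\psi$ increases inwards. The dimension of a cell is the index of the point.

At an interior point the index is at most $n$, because $\psi$ is strictly plurisubharmonic. At a boundary point of the indicated kind, $d(\psi+\mu|f|^2)=0$ for some $\mu>0$. The Hessian of $\psi|_{\partial B_\kappa}$ is then a restriction of the Hessian of the strictly plurisubharmonic function $\psi+\mu|f|^2$, so its index is also at most $n$. Hence $H^{n+1}(B_\kappa,Z'')=0$, and the class extends from $Z''$ to $B_\kappa$.
\end{proof}

\subsection{Heaviside functions of an amoeba}
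Let $\Z_{U\setminus D}$ be the constant sheaf on $U\setminus D$ extended by zero, and put $\cF=Rf_*\Z_{U\setminus D}$. By proper base change,
\begin{equation}\label{eq.base}
H^*_c(Y,\cF)=H^*_c(f^{-1}(Y)\setminus D)
\end{equation}
for every locally closed $Y\subset\R^m$. Since $f$ is proper and real analytic, $\A$ is subanalytic and $\cF$ is $\R$-constructible \cite[Proposition 8.4.8]{KS}. Thus there is a locally finite subanalytic stratification of $\R^m$, compatible with $\A$ and with connected strata, such that the cohomology sheaves of $\cF$ are locally constant on each stratum.

We call a point of $\partial C$, $C\in\Upsilon$, \emph{ordinary} if it lies on a stratum of dimension $m-1$. Ordinary points are dense in $\partial C$. In a small neighbourhood $O$ of an ordinary point, $\partial C$ is a smooth hypersurface, and the cohomology sheaves of $\cF$ are locally constant on $O\cap\partial C$ and on $O\setminus\partial C$.

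Let $\cS\subset\Upsilon$ be a finite set containing $C_0$, and let $\Lambda_{\cS}$ be the lattice generated by $\rho(\cS)$. Denote by $\mathcal L_{\cS}$ the set of functions on $\cS$ of the form $c+\ell\circ\rho$, where $c\in\Z$ and $\ell\in\operatorname{Hom}(\Lambda_{\cS},\Z)$.

\begin{proposition}\label{pr.heav}
Let $C\in\cS$, and let $H\supset C$ be the half-space bounded by the tangent hyperplane at an ordinary point $v\in\partial C$. Then $(C,H)$ has a Heaviside function in $\mathcal L_{\cS}$.
\end{proposition}

\begin{proof}
For each $C'\in\cS$ not contained in $H$, choose a point $y_{C'}\in C'\setminus H$. If there is no such $C'$, the constant $1$ is a Heaviside function.

\emph{Step 1: coordinates.} Choose affine coordinates $(x',x_m)\in\R^n\times\R$ with $v=0$ and $H=\{x_m\ge0\}$. The map $f'=x'\circ f$ is locally the real part of a holomorphic map whose Jacobian form is a nonzero multiple of $\sum_j(-1)^je_j\Omega_j$. Here $(e_1,\dots,e_m)$ is the direction of the $x_m$-axis in the original coordinates. We take this direction generic. By nondegeneracy, $f'$ is then a submersion on a dense open subset of $U$.

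Take for $O$ a small cylinder around the origin. In it, $C$ is given by $x_m>\beta(x')$, where $\beta\ge0$ is convex and $\beta(0)=0$. Put $\delta=\beta(x')-x_m$. Then $\cF=0$ on $\{\delta<0\}$, and the cohomology sheaves of $\cF$ are locally constant on every level set of $\delta$.

\emph{Step 2: a convex body.} Choose $a,b>0$ such that $-b<x_m<-a|x'|^2$ at all the points $y_{C'}$. For $0<\eps<b$ put
$$K=\{-b\le x_m\le\eps-a|x'|^2\},\qquad K^-=\operatorname{int}K\cap\{x_m<-\eps\}.$$
Fix $\eps$ so small that $K^-$ contains all the $y_{C'}$ and $K\cap\{x_m\ge-\eps\}\subset O$. The set
$$Q=\{x\in K\cap O:\delta<\eps\}=\{x\in O:\beta(x')+a|x'|^2-\eps\le\delta<\eps\}$$
is open in $K$ and disjoint from $K^-$. The map $\delta:Q\to[-\eps,\eps)$ is proper, and its fibres are compact convex sets in the coordinates $x'$.

\emph{Step 3: a cohomology class.} The origin belongs to $\A$. By Sard's theorem and Step 1, there is a point $u\in U\setminus D$ such that $f(u)\in Q$, the point $x_0'=f'(u)$ is a regular value of $f'$, and $\beta(x_0')+a|x_0'|^2<\eps$. Let
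$$\sigma=Q\cap\{x'=x_0'\}.$$
This is a half-open vertical segment, closed in $Q$, whose upper end lies in $C$. The set $f^{-1}(\sigma)\setminus D$ is an oriented $n$-manifold without boundary, and it contains $u$. So it carries a compactly supported class of degree $n$ with integral $1$.

We claim that the restriction
\begin{equation}\label{eq.res}
H^n_c(Q,\cF)\to H^n_c(\sigma,\cF)
\end{equation}
is an isomorphism. It suffices to check that $R\delta_*(\cF|_Q)\to R\delta_*(\cF|_\sigma)$ is an isomorphism on stalks. Over $\delta<0$ both stalks vanish. Over $\delta\ge0$ the fibre in $Q$ is contractible, the cohomology sheaves of $\cF$ are locally constant on it, and it meets $\sigma$ in exactly one point. This proves the claim.

By \eqref{eq.base} and \eqref{eq.res}, there is a class $\eta\in H^n_c(f^{-1}(Q)\setminus D)$ with integral $1$ over $f^{-1}(\sigma)\setminus D$. We extend it by zero to $f^{-1}(K)$.

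\emph{Step 4: its values.} Since $H_n(U,\Q)$ is the direct limit of the spaces $H_n(B_\kappa,\Q)$, for large $\kappa$ the cycles defining $\rho(\cS)$ lie in $B_\kappa$ and satisfy the same linear relations there as in $U$. By Proposition \ref{pr.ext}, $\eta$ extends to an integral class on such a $B_\kappa$. Pairing with this class defines $\ell\in\operatorname{Hom}(\Lambda_{\cS},\Z)$.

Any two of the points $y_{C'}$ are joined by a transversal path in $K^-$, and $\eta$ vanishes on its cycle. Hence $\ell\circ\rho$ takes one and the same value $c$ at all $C'\in\cS$ not contained in $H$.

Now let $\tau$ start at the upper end of $\sigma$, go vertically down until it enters $K^-$, and continue in $K^-$, transversally to $f$, to one of the points $y_{C'}$. This path lies in $K$ and meets $Q$ exactly in $\sigma$. So $\eta$ takes the value $\pm1$ on $\Gamma_\tau$, that is, $\ell(\rho(C))-c=\pm1$. One of the functions $\pm(\ell\circ\rho-c)$ is the required one.
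\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
First we check that $\overline C$ is the intersection of its tangent half-spaces at ordinary points. Let $y\notin\overline C$. The points of $\partial C$ lying on open segments from $y$ to points of $C$ form a nonempty open subset of $\partial C$. This subset contains an ordinary point, and the tangent half-space at that point does not contain $y$.

Let $\cS\subset\Upsilon$ be finite, with $C_0\in\cS$. By Proposition \ref{pr.heav} and Lemma \ref{lm.helly}, every function $\cS\to\Z$ is an integer polynomial of degree at most $m$ in the coordinates of $\rho$ with respect to a basis of $\Lambda_{\cS}$. There are at most $r$ such coordinates.

Reduce modulo $2$. Since $x^2=x$ in $\mathbb F_2$, the space $\mathbb F_2^{\cS}$ is spanned by the square-free monomials of degree at most $m$. Therefore $|\cS|\le\sum_{i\le m}\binom ri$. It follows that $\Upsilon$ is finite, and the case $\cS=\Upsilon$ gives (1).

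Finally, let $L$ be an affine subspace of dimension $k$. If $C$ meets $L$, then $\overline{C\cap L}=\overline C\cap L$. So Lemma \ref{lm.helly} applies inside $L$ to the nonempty sets $C\cap L$, with the restrictions of the same Heaviside functions. The same count, now in degree at most $k$, gives (2).
\end{proof}

\section{Amoebas for $n=1$ and their spines.}

In this section $X$ is a connected curve of genus $g$ and $V$ consists of $s$ points.

\begin{theorem}\label{th.curve}
The complement of the amoeba has at most $s+\binom{g+s-2}2$ components.
\end{theorem}

We first prove a piecewise linear version and then reduce the theorem to it.

\subsection{Balanced graphs}
\begin{definition}
A \emph{balanced graph} is a nonempty finite graph $G$ with a map $\pi:G\to\R^2$ which identifies each edge with a segment, a ray or a line. Each oriented edge $e$ carries a nonzero vector $\xi_e$ pointing in its direction, and $\xi_{-e}=-\xi_e$. At every vertex there are at least three outgoing edges, their directions are distinct, and their vectors sum to zero. The components of $\R^2\setminus\pi(G)$ are called \emph{regions}.
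\end{definition}

The graph may be disconnected, and images of different edges may cross or overlap. The set $\pi(G)$, with the summed weights $|\xi_e|$, satisfies the balancing condition. So it is the corner locus of a convex piecewise linear function, and the regions are convex polygons, possibly unbounded.

A \emph{flow} is a rational linear combination of oriented edges, unbounded ones included, with zero boundary at each vertex. By balancing, every component of $G$ has at least two ends. Hence, if $G$ has $E$ edges, $v$ vertices and $s(G)$ ends, the space of flows has dimension
\begin{equation}\label{eq.flows}
p(G)=E-v=b_1(G)+s(G)-b_0(G)\ge1.
\end{equation}

\begin{proposition}\label{pr.graph}
A balanced graph has at most $s(G)+\binom{p(G)-1}2$ regions.
\end{proposition}

\begin{proof}
Write $p=p(G)$. The vectors at a vertex, taken in cyclic order, are the sides of a convex polygon. Triangulate this polygon by diagonals, and replace the vertex by the dual trivalent tree, whose inner edges carry the vectors of the diagonals. The new edges are contracted by $\pi$ and form a forest. The flows, the ends and the image are unchanged, and now three pairwise nonparallel vectors sum to zero at every vertex. For the new graph, $3v=2E-s(G)$ and $p=E-v$. Therefore
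$$E=3p-s(G).$$

The image of a flow $\eta$ is the boundary of a chain $\sum_Cw(C)\,C$, where $C$ runs over the regions and the function $w$ is unique up to a constant. The pairs $(\eta,w)$ form a space $W$ of dimension $p+1$. Multiplication of functions gives a linear map
$$\mu:\operatorname{Sym}^2W\to\{\text{rational-valued functions on the set of regions}\}.$$
We shall prove that $\mu$ is surjective and that $\dim\ker\mu\ge E$.

Orient an edge $e$. Let $\lambda_e$ be a nonconstant affine function vanishing on the line through $\pi(e)$ with direction $\xi_e$. Call an oriented edge $e'$ \emph{ascending} if $d\lambda_e(\xi_{e'})>0$, and \emph{descending} if $d\lambda_e(\xi_{e'})<0$. One ascending and one descending edge leave each vertex of $e$. By balancing, a walk along ascending edges can always be continued. It cannot return to a vertex, because $\lambda_e\circ\pi$ strictly increases along its noncontracted edges and the contracted edges form a forest. So it ends at infinity.

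Adjoining to $e$ an ascending walk from each of its vertices, with suitable signs, we get a flow $\eta_e^+$ with image in $\{\lambda_e\ge0\}$. Descending walks give a flow $\eta_e^-$ with image in $\{\lambda_e\le0\}$. Both flows have coefficient $1$ on $e$. Normalize the corresponding functions so that $w_e^+$ vanishes on the regions meeting $\{\lambda_e<0\}$, and $w_e^-$ vanishes on the regions meeting $\{\lambda_e>0\}$. Then
\begin{equation}\label{eq.rel}
w_e^+w_e^-=0.
\end{equation}

Each side of a region $C$ overlaps in a segment with the image of some edge $e$. No other edge of $\eta_e^\pm$ is mapped onto a segment of the line $\{\lambda_e=0\}$. So, if $C$ lies in $\{\lambda_e\ge0\}$, then $w_e^+(C)=\pm1$, and up to sign $w_e^+$ is a Heaviside function for $C$ and this half-plane. For the opposite half-plane we use $w_e^-$. By Lemma \ref{lm.helly}, $\mu$ is surjective.

Next we show that no edge $e'\ne e$ belongs both to an ascending and to a descending walk issuing from $e$. On such an edge $\lambda_e\circ\pi$ would vanish. Then both walks would consist of contracted edges up to and including $e'$. If they started at different vertices of $e$, these vertices would have the same image, and $e$ would be contracted as well. In either case we would get a cycle of contracted edges, which is impossible.

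Thus the product of the coefficients of $\eta_e^+$ and $\eta_e^-$ on $e'$ is $1$ for $e'=e$ and $0$ otherwise. Hence the $E$ elements $(\eta_e^+,w_e^+)\cdot(\eta_e^-,w_e^-)$ of $\operatorname{Sym}^2W$ are linearly independent. They lie in $\ker\mu$ by \eqref{eq.rel}. So the number of regions is at most
$$\binom{p+2}2-3p+s(G)=\binom{p-1}2+s(G).\qedhere$$
\end{proof}

\subsection{The spine on a covering}
The usual spine of an amoeba does not distinguish a crossing of two sheets from a vertex, so its genus can be much larger than $g$. We separate the sheets by passing to a covering.

\begin{proposition}\label{pr.spine}
Suppose that $|\Upsilon|\ge2$. There is a balanced graph $G$ with $\pi(G)\subset\A$, $b_1(G)\le g$ and $s(G)\le s$, such that different components of $\R^2\setminus\A$ lie in different regions.
\end{proposition}

\begin{proof}
\emph{Step 1: the covering.} The set $\Upsilon$ is finite by Theorem \ref{th.main}. Mark a point $x_C$ in each component $C$, and let $P$ be the plane with the marked points removed. In a local coordinate $z$ at a puncture,
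\begin{equation}\label{eq.tent}
f(z)=c-\xi\log|z|+o(1),\qquad c,\xi\in\R^2,\quad\xi\ne0.
\end{equation}
So small loops around the punctures become contractible in $P$, and the free group $\Pi=f_*\pi_1(U)\subset\pi_1(P)$ is a quotient of $\pi_1(X)$. The space $H^1(\Pi,\Q)$ embeds in $H^1(X,\Q)$, and it is isotropic because $H^2(\Pi,\Q)=0$. Hence $\Pi$ has rank at most $g$.

Let $\pi:\widetilde P\to P$ be the connected covering with fundamental group $\Pi$. Then $b_1(\widetilde P)\le g$, and $f$ lifts to a proper map $\widetilde f:U\to\widetilde P$. Put $\widetilde\A=\widetilde f(U)$. By a \emph{chart} we mean an open subset of $\widetilde P$ mapped by $\pi$ homeomorphically onto a convex set.

The measures $T_{jk}=\widetilde f_*(df_j\wedge*df_k)$ form a symmetric positive semidefinite matrix with support $\widetilde\A$. Since $f$ is harmonic, $\partial_1T_{1k}+\partial_2T_{2k}=0$. By the Poincar\'e lemma, on each chart there is a convex function $R$, unique up to an affine function, with
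$$\operatorname{Hess}R=\begin{pmatrix}T_{22}&-T_{12}\\-T_{12}&T_{11}\end{pmatrix}.$$
This is a local form of the Ronkin function of \cite{Kr,El}. A germ of $R$ can be continued along any path, and $R$ is affine near a point if and only if the point is not in $\widetilde\A$.

\emph{Step 2: the spine.} Fix a point $x\in\widetilde P$ and a germ of $R$ at $x$. Call $C$ \emph{visible} from $x$ if the half-open segment $[\pi(x),x_C)$ lies in $P$. At least one component is visible. For a visible $C$, lift this segment starting from $x$ and continue $R$ along the lift. Over $C$ the continuation has the form $a_{x,C}\circ\pi$, where $a_{x,C}$ is an affine function. Put
$$S(x)=\max_{C\text{ visible from }x}a_{x,C}(\pi(x)).$$
Adding an affine function to $R$ adds the same function to $S$. By convexity along segments, $S\le R$. Equality holds if $\pi(x)\in C$ for some $C$, because $C$ is convex.

We claim that for $y$ close to $x$
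\begin{equation}\label{eq.max}
S(y)=\max_{C\text{ visible from }x}a_{x,C}(\pi(y)).
\end{equation}
A component $C$ visible from $x$ is visible from $y$, and $a_{y,C}=a_{x,C}$. Suppose that $C$ is visible from $y$ but not from $x$. Let $x_{C'}$ be the first marked point on $[\pi(x),x_C]$, and fix a point of $[\pi(x),x_{C'})\cap C'$. The segment $[\pi(y),x_C)$ passes close to this point, and there the continuation of $R$ equals $a_{x,C'}\circ\pi$. For a convex function on a segment, the value of a tangent line at the initial point does not increase as the point of tangency moves away. Therefore $a_{y,C}(\pi(y))\le a_{x,C'}(\pi(y))$, which proves \eqref{eq.max}.

So $S$ is locally the maximum of finitely many affine functions. Its corner locus $G\subset\widetilde P$ is a well-defined closed locally finite graph, and $\pi(G)\subset\A$. The jumps of the gradient of $S$, turned through a right angle, provide vectors $\xi_e$ which satisfy the conditions at the vertices.

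\emph{Step 3: separation.} Let $I\subset P$ be a segment joining two different components $C$ and $C'$. It meets $\A$, so it has a lift $\widetilde I$ meeting $\widetilde\A$. If $\widetilde I$ missed $G$, then $S$ would be affine on a chart containing $\widetilde I$. The convex function $R-S\ge0$ vanishes near both ends of $\widetilde I$, so it would vanish near the whole of $\widetilde I$. This is impossible, since $R$ is not affine near a point of $\widetilde\A$. Thus $I$ meets $\pi(G)$. In particular $G\neq\emptyset$.

\emph{Step 4: finiteness and the ends.} We use the following observation.
\begin{quote}
$(*)$ If a chart $O$ meets $G$ and $\pi(O)\not\subset\A$, then $O$ meets $\widetilde\A$.
\end{quote}
Indeed, otherwise $R$ is affine on $O$. The convex function $S\le R$ agrees with $R$ on an open subset of $O$, and hence on all of $O$.

Every point of $\A$ has a convex neighbourhood which is relatively compact in $P$ and is not contained in $\A$: take a thin neighbourhood of a segment going almost to the nearest marked point. Since $f$ is proper, only finitely many lifts of this neighbourhood meet $\widetilde\A$. By $(*)$, only finitely many meet $G$. So $\pi|_G$ is a proper map to $\R^2$.

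By \eqref{eq.tent}, outside a compact set $\widetilde\A$ is the union of $s$ tentacles, each converging to a ray in $\widetilde P$. Fix $\eps>0$. If $x\in G$ is far enough, the $\eps$-disc around $\pi(x)$ lies in $P$ and is not contained in $\A$. By $(*)$, the point $x$ is within distance $\eps$ of $\widetilde\A$. Thus $G$ converges at infinity to the same $s$ rays.

A far part of each ray lies in a chart which is a half-strip. The lines through pairs of marked points cut this chart into finitely many cells, and on each open cell the functions $a_{x,C}$ do not depend on $x$. So $G$ has finitely many edges in the chart. We conclude that $G$ is finite and that each of its ends runs along one of the $s$ rays. Hence $G$ is a balanced graph with $s(G)\le s$. Its regions are convex, so by Step 3 different components lie in different regions.

\emph{Step 5: the genus.} Let $x\notin G$. By \eqref{eq.max}, $S=a_{x,C}\circ\pi$ near $x$ for some visible $C$. The same equality holds near the part of the lift of $[\pi(x),x_C)$ lying over $C$. By convexity it holds near the whole lift. So the lift misses $G$, and it leaves every compact subset of $\widetilde P$.

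Thus no component of $\widetilde P\setminus G$ is relatively compact. A compact $2$-chain with boundary in $G$ then has multiplicity zero everywhere, so $H_1(G)\to H_1(\widetilde P)$ is injective. Hence $b_1(G)\le g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.curve}]
We may assume that $|\Upsilon|\ge2$. For the graph of Proposition \ref{pr.spine}, formula \eqref{eq.flows} gives $1\le p(G)\le g+s-1$. It remains to apply Proposition \ref{pr.graph}.
\end{proof}

\section{Amoebas with many components.}

\subsection{Curves}
We pass from piecewise linear pictures to amoebas by the following lemma.

\begin{lemma}\label{lm.limit}
Let amoebas $\A_t$ converge to a closed set $\Sigma$ in the Hausdorff sense on compact sets. Let $y_1,\dots,y_N\notin\Sigma$ be points such that each segment $[y_i,y_j]$, $i\ne j$, meets $\Sigma$. Then $\R^m\setminus\A_t$ has at least $N$ components for large $t$.
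\end{lemma}

\begin{proof}
Small fixed balls around the points $y_i$ miss $\A_t$ for large $t$. If two of them lay in one component, their convex hull would miss $\A_t$. But this hull contains a point of $\Sigma$ in its interior, so it meets $\A_t$ for large $t$.
\end{proof}

\begin{theorem}\label{th.sharp1}
For all $g\ge0$ and $s\ge3$ there is a generalized amoeba of a connected curve of genus $g$ with $s$ punctures whose complement has exactly $s+\binom{g+s-2}2$ components.
\end{theorem}

\begin{proof}
We use the following theorem of Lang \cite[Theorem 1]{La}. Let a connected trivalent metric graph of genus $g$ with $s$ leaves be mapped to $\R^2$, affinely on each edge, so that the outgoing velocities at every vertex sum to zero. Then its image is a Hausdorff limit, on compact sets, of generalized amoebas of curves of genus $g$ with $s$ punctures. Their residue vectors are proportional to the velocities of the leaves.

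Let $L_1,L_2,L_3$ be the rays from the origin spanned by $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$. Put $k=g+s-3$. Take $k$ lines which meet both $L_1$ and $L_2$, cross pairwise in the open positive quadrant, and have no triple points. For example, perturb the lines through $(i,0)$ and $(0,k+1-i)$, $1\le i\le k$.

On $g$ of these lines keep the chord between $L_1$ and $L_2$. On each of the other $s-3$ lines keep the ray which starts on $L_1$ and crosses $L_2$, and denote the directions of these rays by $\xi_1,\dots,\xi_{s-3}$. Let $\Sigma$ be the union of $L_1,L_2,L_3$, the chords and the rays. Counting in the three sectors, we find that its complement has
$$\Bigl(1+k+\binom k2\Bigr)+(s-2)+1=s+\binom{g+s-2}2$$
components.

Regard $\Sigma$ as the image of a graph whose vertices are the origin, the endpoints of the chords and the initial points of the $s-3$ rays. This graph is connected and trivalent, and it has genus $g$ and $s$ leaves. Give the bounded edges on $L_1$ and $L_2$ their Euclidean lengths, and give the chords the length $1/\eps$. Prescribe the velocities
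$$u_1,\quad u_2,\quad u_3-\eps\sum_i\xi_i,\quad\eps\xi_1,\ \dots,\ \eps\xi_{s-3}$$
on the leaves, and keep the central vertex at the origin.

The balancing conditions at the other vertices form a linear system for their positions, depending continuously on $\eps\ge0$. Balancing at the central vertex follows by summation. For $\eps=0$ the matrix is the reduced Laplacian of a tree, so it is invertible, and the solution is given by the vertices of $\Sigma$. Hence the images of the balanced maps converge to $\Sigma$ as $\eps\to0$. By Lang's theorem, $\Sigma$ is a limit of amoebas of the required type. Now apply Lemma \ref{lm.limit} and Theorem \ref{th.curve}.
\end{proof}

\begin{remark}
The only remaining case is $s=2$. Then a nontrivial real combination of $\omega_1$ and $\omega_2$ has no poles and therefore vanishes, so the amoeba is a line.

For a curve, $\dim F^1H^1(U,\CC)+1=g+s$. So the estimate suggested in \cite{El} fails already for a sphere with four punctures, where five components occur.
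\end{remark}

\subsection{Higher dimensions}
Let $M_n(b)$ be the maximum of $|\Upsilon|$ over all generalized amoebas in $\R^{n+1}$ with $X$ connected and $b_n(U)\le b$.

\begin{theorem}\label{th.sharp2}
Let $n\ge1$.
\begin{enumerate}
\item For every $b\ge1$ there is a generalized amoeba, with $X$ possibly disconnected, such that $b_n(U)=b$ and $|\Upsilon|=\sum_{i=0}^{n+1}\binom bi$.
\item For every $k>n$ there is a generalized amoeba with $X=(\mathbb P^1)^n$ such that
$$b_n(U)=\dim F^nH^n(U,\CC)=(k+1)^n,\qquad|\Upsilon|\ge\frac{\bigl(k(k-1)\cdots(k-n)\bigr)^n}{(n+1)!}.$$
\end{enumerate}
Consequently $M_n(b)\sim b^{n+1}/(n+1)!$ as $b\to\infty$.
\end{theorem}

\begin{proof}
Every affine hyperplane is a generalized amoeba of $(\CC^*)^n$. So (1) follows by mapping $b$ disjoint tori onto $b$ hyperplanes in general position.

To prove (2), take generic affine functions $a_{j,i}$ of one variable, $1\le j\le n$, $1\le i\le k$. For $I=(i_1,\dots,i_n)\in\{1,\dots,k\}^n$ consider the hyperplane
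$$H_I=\{x_m=a_{1,i_1}(x_1)+\dots+a_{n,i_n}(x_n)\}\subset\R^m.$$
Call a set of $m$ multi-indices \emph{scattered} if its members are pairwise different in every coordinate. The number of scattered sets is
$$N=\frac{\bigl(k(k-1)\cdots(k-n)\bigr)^n}{m!}.$$

The hyperplanes of a scattered set have independent generic coefficients, so they meet in a single point. We claim that no other hyperplane $H_J$ passes through this point. It suffices to move $H_J$ while keeping these $m$ hyperplanes fixed. If $J$ uses a function $a_{j,i}$ that the set does not use, add a constant to that function. Otherwise some member $I$ of the set agrees with $J$ in a coordinate $j$ and differs from $J$ in a coordinate $j'$. Then add a constant to $a_{j,i_j}$ and subtract it from $a_{j',i_{j'}}$.

So the arrangement has at least $N$ simple vertices. Each of them is the lowest point of the closure of a chamber with respect to a fixed generic linear function. After a translation, all these vertices lie in $Y=\{x_1>0,\dots,x_n>0\}$, and then at least $N$ chambers meet $Y$.

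Fix $j$. Let $\alpha_i$ be the slope of $a_{j,i}$, and for small $\eps>0$ put $\xi_i=\eps(1,\alpha_i)$ and $\xi_0=(-\eps,1)$. Let a point of the plane start below the graphs of all the $a_{j,i}$, at a generic negative abscissa, with velocity $\xi_0$. When it crosses the $i$-th graph, subtract $\xi_i$ from its velocity. The motion is nearly vertical, so the point crosses each graph once, at distinct times $\theta_i$ and at negative abscissas. Its trajectory has the form
$$\gamma(\theta)=c+\xi_0\theta-\sum_{i=1}^k\xi_i\max(\theta,\theta_i),\qquad\theta\in\R.$$
Let $\Sigma_j$ be the union of the trajectory and the rays $\gamma(\theta_i)+\R_{\ge0}\xi_i$. It contains the graphs of all the $a_{j,i}$ over the positive half-line.

On $U_j=\CC^*\setminus\{t^{\theta_1},\dots,t^{\theta_k}\}$ consider the logarithmic map
$$f_j(z)=c+\xi_0\log_t|z|-\sum_{i=1}^k\xi_i\log_t|z-t^{\theta_i}|.$$
As $t\to\infty$, up to a uniform error $O(1/\log t)$, it equals
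$$\gamma(\theta_i)+\xi_i\bigl(\theta_i-\log_t|z-t^{\theta_i}|\bigr)$$
in the disc $|z-t^{\theta_i}|<t^{\theta_i}/2$, and it equals $\gamma(\log_t|z|)$ outside these discs. So the Hausdorff distance between $f_j(U_j)$ and $\Sigma_j$ tends to zero. The first coordinate of $f_j$ has a logarithmic singularity at each of the $k+2$ punctures, so it is a proper function.

Let $\iota_j:\R^2\to\R^m$ be the inclusion of the coordinate plane $(x_j,x_m)$. Put
$$U=U_1\times\dots\times U_n,\qquad f(z_1,\dots,z_n)=\sum_{j=1}^n\iota_j(f_j(z_j)).$$
The first $n$ coordinates show that $f$ is proper and nondegenerate. Its amoeba converges to the Minkowski sum $\Sigma=\sum_j\iota_j(\Sigma_j)$. This is a finite union of polyhedra of dimension at most $n$, and it contains $H_I\cap Y$ for all $I$. Choose a point of $Y\setminus\Sigma$ in each chamber meeting $Y$. Lemma \ref{lm.limit} then gives $|\Upsilon|\ge N$ for large $t$.

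By the K\"unneth formula, $H^n(U,\CC)$ has dimension $(k+1)^n$ and is spanned by logarithmic $n$-forms. This proves (2). The last assertion follows from (2) with $k=\lfloor b^{1/n}\rfloor-1$ and from Theorem \ref{th.main}.
\end{proof}

\begin{remark}
If $\eps$ and the slopes are rational, then after rescaling these examples are classical amoebas of the images of $U$ in $(\CC^*)^m$. There is no conflict with the classical estimate, because the images are singular for large $k$.
\end{remark}

\begin{remark}
Two questions remain open for $n\ge2$. We have determined $M_n(b)$ only asymptotically. We also do not know whether the rank $r$ in Theorem \ref{th.main} is always at most $\dim F^nH^n(U,\CC)$. A positive answer would allow one to replace $b_n(U)$ by this dimension in the bound, and by Theorem \ref{th.sharp2} the result would again be sharp.
\end{remark}

\end{document}
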